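\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Arm}{Arm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\bd}{{\bullet}}
\newcommand{\gp}{{\circ}}
\newcommand{\ubd}{\underline{\bullet}}
\newcommand{\ugp}{\underline{\circ}}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}

\numberwithin{equation}{section}

\title[Rotating signatures and divisible arm lengths]{Rotating Signatures, Divisible Arm Lengths, and a Short Enumeration of $d$-Balanced Partitions}
\author{Claude}
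\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d,e>1$. A partition is $d$-balanced if $d$ divides the arm length of each hook whose length is a multiple of $e$. Hemmer and Turek proved that crystal reflections preserve this property, and deduced that a block of $e$-weight $w$ has exactly
\[
\binom{w+\left\lfloor\frac{e-1}{d}\right\rfloor-1}{w}
\]
$d$-balanced $e$-regular partitions.

We give a short, self-contained proof of both theorems. Their case analysis is replaced by a symmetry: a cyclic rotation of the $i$-signature changes the expressions for the relevant arm lengths only by a sign. After a suitable rotation, being $d$-balanced means that every plus precedes every minus.
\end{abstract}

\maketitle

\section{Introduction}

The hooks of length divisible by an integer $e>1$ carry much of the information that modular representation theory attaches to a partition. Their number is its $e$-weight, and removing them leads to its $e$-core. Their arm lengths matter as well. For instance, Fayers \cite{Fayers} obtained a family of crystal models by forbidding one arm length for each such hook length.

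Turek \cite{Turek} introduced a condition of a different kind while studying the Mullineux map. For an integer $d>1$, he called a partition \emph{$d$-balanced} if all these arm lengths are multiples of $d$. When $e=p$ is an odd prime, Hemmer and Turek \cite{HTcolumns} determined the columns of the decomposition matrices of symmetric groups that are labelled by $2$-balanced $p$-regular partitions. In \cite{HT} they counted the $d$-balanced $e$-regular partitions in every block, for all $d$ and $e$.

Their count follows a plan used earlier by Chuang, Miyachi and Tan \cite{CMT}: show that crystal reflections preserve the family, then count in a RoCK block. Most of the work lies in the first step, \cite[Theorem~4.4]{HT}. Its proof, the only one we know of, examines each hook created by a reflection. There are ten cases, according to the direction in which the beads move, the runner of the new hook, and the role of its other end in the cancellation of the signature.

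We keep the plan and replace that proof. Consider together all partitions that differ from a given one only in nodes of residue $i$. Apart from a part common to all of them, their arm lengths are given by a formula in the $i$-signature (Lemma~\ref{le:arms}). Up to sign, this formula is invariant under rotation of the signature. We may therefore assume that the signature begins with a plus and ends with a minus, and then the $d$-balanced members of the family can be read off (Lemma~\ref{le:rotation}). The cancellation rule plays no part in either lemma, so we never need to ask which hooks a reflection creates.

Several ingredients come from earlier work. Comparing hooks through addable and removable nodes of one residue is familiar from crystal models and cyclic quiver varieties; see \cite{Fayers,Nagao}. Restrictions on two adjacent runners also appear in \cite[Section~3]{CMT}, for $0$-increasing partitions. Lemma~\ref{le:reflect} is a special case of the fact, due to Lascoux and Sch\"utzenberger, that their reflections of words commute with rotation \cite{LS,LLT}. The final RoCK calculation is that of \cite[Section~5]{HT}, in condensed form. We prove everything we use except for two textbook facts about the abacus.

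\medskip
\noindent\textbf{Main results.}
Theorem~\ref{th:preserve} states that every crystal reflection sends $d$-balanced partitions, $e$-regular or not, to $d$-balanced partitions. Theorem~\ref{th:count} states that the numbers of $d$-balanced $e$-regular partitions and of all $d$-balanced partitions in any block of $e$-weight $w$ are
\[
\binom{w+\left\lfloor\frac{e-1}{d}\right\rfloor-1}{w}
\qquad\text{and}\qquad
\binom{w+\left\lfloor\frac{e-1}{d}\right\rfloor}{w}.
\]
These statements are Theorem~4.4, Theorem~5.1 and Corollary~5.8 of \cite{HT}. For $d=2$ and $e=p$ an odd prime, the first number is $\binom{w+(p-3)/2}{w}$, the number of columns in a block that are found in \cite{HTcolumns}.

\medskip
\noindent\textbf{Outline.}
Section~\ref{se:abacus} fixes the abacus notation. Section~\ref{se:crystal} defines the reflections and expresses arm lengths through the signature. The rotation argument is in Section~\ref{se:rotation}, and the count is completed in Section~\ref{se:RoCK}.

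\section{Hooks, blocks and the abacus}\label{se:abacus}

Integers $d,e>1$ are fixed throughout. A hook is \emph{$e$-divisible} if $e$ divides its length. A partition is \emph{$e$-regular} if it does not have $e$ equal non-zero parts. A \emph{block} consists of all partitions with a given $e$-core and $e$-weight.

\begin{definition}
A \emph{$\beta$-set} is a set $B\subset\Z$ that contains all sufficiently small integers and no sufficiently large ones. Its elements are \emph{beads} ($\bd$), and the other integers are \emph{gaps} ($\gp$). For $0\le j<e$, position $ke+j$ lies on \emph{runner} $j$ at \emph{level} $k$. Levels increase downwards.
\end{definition}

Each $\beta$-set equals $\{\lambda_j-j+z: j\ge1\}$ for a unique partition $\lambda$ and integer $z$, and we apply terminology for $\lambda$ to the $\beta$-set as well. We use the following facts from \cite[Section~2.7]{JK}.
\begin{enumerate}
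\item The hooks of $\lambda$ correspond to the pairs $x<y$ with $x$ a gap and $y$ a bead, which we call the \emph{ends} of the hook. The length is $y-x$, and the arm length is the number of gaps strictly between $x$ and $y$.
\item Sliding beads up their runners into gaps, one level at a time and for as long as possible, gives the $\beta$-set of the $e$-core with the same $z$. The number of slides is the $e$-weight, which is also the number of $e$-divisible hooks.
\end{enumerate}

Let $\rr(B)=(r_0,\dots,r_{e-1})$, where $r_j$ is the level of the first gap on runner $j$ once the sliding is finished. For $\rr\in\Z^e$, let $\mathcal B(\rr,w)$ be the set of $\beta$-sets $B$ of $e$-weight $w$ with $\rr(B)=\rr$. By (2), this set represents each partition of one block of $e$-weight $w$ exactly once, and every such block arises from some $\rr$.

\begin{definition}
Let $\Arm(B)$ be the multiset of arm lengths of the $e$-divisible hooks of $B$. We call $B$ \emph{$d$-balanced} if $d$ divides every element of $\Arm(B)$.
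\end{definition}

The size of $\Arm(B)$ is the $e$-weight. Moreover,
\begin{equation}\label{eq:regular}
B\text{ is $e$-regular}\iff 0\notin\Arm(B).
\end{equation}
Indeed, a hook of length $h$ and arm length $0$ passes through $h$ equal rows. Conversely, if a part occurs at least $e$ times, the final nodes of its last $e$ rows form a hook of length $e$ and arm length $0$.

\section{Signatures and crystal reflections}\label{se:crystal}

Fix a $\beta$-set $B$ and $i\in\{0,\dots,e-1\}$. An \emph{$i$-pair} is a pair of positions $\{x-1,x\}$ with $x\equiv i\pmod e$. Distinct $i$-pairs are disjoint, because $e>1$.

\begin{definition}
An $i$-pair is \emph{mixed} if it reads $\bd\gp$ or $\gp\bd$; its \emph{sign} is then $\pl$ or $\mi$, respectively. Let $P_1,\dots,P_n$ be the mixed $i$-pairs of $B$ in increasing order. The word formed by their signs is the \emph{$i$-signature} of $B$. For any word $s\in\{\pl,\mi\}^n$, let $B_s$ be the $\beta$-set that agrees with $B$ outside $P_1,\dots,P_n$ and in which each $P_j$ is mixed with sign $s_j$.
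\end{definition}

\begin{definition}
In a word $s$, repeatedly cancel adjacent letters $\mi\pl$, ignoring those already cancelled, until the surviving letters read $\pl^{\varphi}\mi^{\varepsilon}$. Overwrite the survivors with $\pl^{\varepsilon}\mi^{\varphi}$, keep the cancelled letters in place, and call the result $\sigma(s)$. If $B$ has $i$-signature $s$, its \emph{crystal reflection} is $\sigma_i(B)=B_{\sigma(s)}$.
\end{definition}

When $z=0$, the pluses and minuses are the addable and removable nodes of residue $i$, from bottom left to top right. Thus $\sigma_i$ is the reflection of \cite[Definition~3.3]{HT}, extended to all partitions. The cancellation is the usual matching of brackets, and the same letters cancel in $s$ and in $\sigma(s)$. Hence $\sigma$ is an involution that exchanges the numbers of pluses and minuses.

Let $c_j$ be the number of gaps in positions up to and including $P_j$; this is the column of the corresponding node. A mixed pair holds one gap whatever its sign, so $c=(c_1,\dots,c_n)$ is strictly increasing and is the same for all $B_s$. Define the multiset
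\begin{equation}\label{eq:D}
D(c,s)=\{c_k-c_j: j<k,\ s_js_k=\pl\mi\}\ \sqcup\ \{c_k-c_j-1: j<k,\ s_js_k=\mi\pl\}.
\end{equation}

\begin{lemma}\label{le:arms}
There is a multiset $A$ such that $\Arm(B_s)=A\sqcup D(c,s)$ for all $s\in\{\pl,\mi\}^n$.
\end{lemma}

\begin{proof}
A hook with no end in a mixed pair is present for every $s$. Its arm length does not depend on $s$, since each mixed pair lies wholly between its ends or wholly outside them.

Any other $e$-divisible hook joins the left positions, or the right positions, of two $i$-pairs of which at least one is mixed. The number $g$ of gaps strictly between these two pairs does not depend on $s$. The table lists all such hooks, with their ends underlined.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc@{\qquad}cc}
\toprule
Mixed pairs & Hook & Arm length & Hook & Arm length\\
\midrule
first only & $\bd\ugp\cdots\bd\ubd$ & $g$ & $\ugp\bd\cdots\ubd\bd$ & $g$\\
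second only & $\ugp\gp\cdots\ubd\gp$ & $g+1$ & $\gp\ugp\cdots\gp\ubd$ & $g+1$\\
both & $\bd\ugp\cdots\gp\ubd$ & $g+1$ & $\ugp\bd\cdots\ubd\gp$ & $g$\\
\bottomrule
\end{tabular}
\end{center}
In the first two rows the contribution is the same for either sign of the mixed pair. In the last row the pairs are $P_j$ and $P_k$ with $j<k$, and $g+1=c_k-c_j$. So the last row contributes $D(c,s)$.
\end{proof}

The standard properties of $\sigma_i$ that we need follow at once.

\begin{corollary}\label{co:standard}
The involution $\sigma_i$ preserves $e$-weight and $e$-regularity. For $i\ge1$, its effect on $\rr(B)$ is to exchange $r_{i-1}$ and $r_i$.
\end{corollary}

\begin{proof}
Let the $i$-signature $s$ have $a$ pluses and $b$ minuses. Both $D(c,s)$ and $D(c,\sigma(s))$ have $ab$ elements, so the $e$-weight is preserved. Since $c$ is strictly increasing, a zero in \eqref{eq:D} can only come from adjacent letters $\mi\pl$, which $\sigma$ keeps. By \eqref{eq:regular}, the involution $\sigma_i$ therefore preserves $e$-regularity. Finally, the mixed pairs place $a$ beads on runner $i-1$ and $b$ beads on runner $i$, and $\sigma_i$ exchanges these numbers. Every other $i$-pair contributes equally to the two runners.
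\end{proof}

\section{Rotation and the $d$-balanced property}\label{se:rotation}

The next two lemmas concern words alone. Formula \eqref{eq:D} makes sense for any $c\in\Z^n$, and we call $s$ \emph{$c$-admissible} if $d$ divides every element of $D(c,s)$. Define the \emph{rotations}
\[
\rho(s)=s_2\cdots s_ns_1,\qquad \rho(c)=(c_2,\dots,c_n,c_1+1).
\]

\begin{lemma}\label{le:rotation}
Let $c\in\Z^n$, and suppose that some $c$-admissible word contains both signs. Then there is $\ell\in\{0,\dots,n-1\}$ such that the $c$-admissible words are exactly the words $s$ for which $\rho^\ell(s)$ has the form $\pl^a\mi^b$ with $a,b\ge0$.
\end{lemma}

\begin{proof}
Rotating both $c$ and $s$ affects only the elements of $D(c,s)$ that involve the first letter:
\begin{align*}
c_k-c_1&\ \longmapsto\ (c_1+1)-c_k-1 &&\text{if } s_1s_k=\pl\mi,\\
c_k-c_1-1&\ \longmapsto\ (c_1+1)-c_k &&\text{if } s_1s_k=\mi\pl.
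\end{align*}
Each is replaced by its negative. Hence $s$ is $c$-admissible if and only if $\rho(s)$ is $\rho(c)$-admissible.

A word containing both signs has a rotation that begins with $\pl$ and ends with $\mi$. So we may assume that some $c$-admissible word $s$ has $s_1=\pl$ and $s_n=\mi$, and prove the claim with $\ell=0$. Modulo $d$, we then have $c_k\equiv c_1$ whenever $s_k=\mi$, and $c_k\equiv c_n\equiv c_1$ whenever $s_k=\pl$. Thus all the $c_k$ are congruent.

It follows that, in any word, a plus before a minus contributes $0$ modulo $d$ to \eqref{eq:D}, while a minus before a plus contributes $-1$. As $d>1$, a word is $c$-admissible exactly when no minus precedes a plus.
\end{proof}

\begin{lemma}\label{le:reflect}
Let $s$ have length $n$ and let $0\le\ell<n$. If $\rho^\ell(s)=\pl^a\mi^b$, then $\rho^\ell(\sigma(s))=\pl^b\mi^a$.
\end{lemma}

\begin{proof}
Put $m=\min(a,b,\ell,n-\ell)$. Then $s=u\,\mi^m\pl^m\,v$, where $u$ has length $\ell-m$ and $vu=\pl^{a-m}\mi^{b-m}$. By the choice of $m$, either all letters of $vu$ are equal or one of $u,v$ is empty, so $uv=vu$. Hence only the middle $2m$ letters cancel, and $\sigma$ replaces $u,v$ by words $u',v'$ of the same lengths with $u'v'=\pl^{b-m}\mi^{a-m}$. As before $u'v'=v'u'$, and so $\rho^\ell(\sigma(s))=\pl^m\,v'u'\,\mi^m=\pl^b\mi^a$.
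\end{proof}

\begin{theorem}[{\cite[Theorem~4.4]{HT}}]\label{th:preserve}
If $B$ is $d$-balanced, then so is $\sigma_i(B)$ for every $i\in\{0,\dots,e-1\}$.
\end{theorem}

\begin{proof}
Let $s$ be the $i$-signature of $B$. By Lemma~\ref{le:arms}, the multiset $A$ consists of multiples of $d$, the word $s$ is $c$-admissible, and it suffices to show that $\sigma(s)$ is $c$-admissible. If $s$ contains both signs, this follows from Lemmas~\ref{le:rotation} and~\ref{le:reflect}. Otherwise $D(c,\sigma(s))$ is empty.
\end{proof}

\begin{example}
Take $e=3$, $d=2$, $i=1$ and $\lambda=(7,5,1)$, with $B=\{6,3,-2,-4,-5,\dots\}$. The mixed pairs are $\{-3,-2\}$, $\{3,4\}$ and $\{6,7\}$. Here $s=\mi\pl\pl$, $c=(1,6,8)$, $A=\{2,4\}$ and $D(c,s)=\{4,6\}$. One rotation gives $\rho(s)=\pl\pl\mi$ and $\rho(c)=(6,8,2)$, whose entries are congruent modulo $2$. So four of the eight words give $2$-balanced partitions:
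\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\toprule
Rotated word & $\pl\pl\pl$ & $\pl\pl\mi$ & $\pl\mi\mi$ & $\mi\mi\mi$\\
Signature & $\pl\pl\pl$ & $\mi\pl\pl$ & $\mi\pl\mi$ & $\mi\mi\mi$\\
Partition & $(7,5)$ & $(7,5,1)$ & $(8,5,1)$ & $(8,6,1)$\\
\bottomrule
\end{tabular}
\end{center}
The reflection $\sigma_1$ reverses this list.
\end{example}

\begin{corollary}\label{co:independent}
All blocks of $e$-weight $w$ contain equally many $d$-balanced partitions, and equally many $d$-balanced $e$-regular partitions.
\end{corollary}

\begin{proof}
Let $f(\rr)$ be either of the two counts for $\mathcal B(\rr,w)$. By Theorem~\ref{th:preserve} and Corollary~\ref{co:standard}, $f$ is symmetric in $r_0,\dots,r_{e-1}$. Adding $1$ to every element of a $\beta$-set does not change its partition, so
\[
f(r_0,\dots,r_{e-1})=f(r_{e-1}+1,r_0,\dots,r_{e-2}).
\]
By symmetry, $f$ is unchanged when any one coordinate increases by $1$. Hence it is constant on $\Z^e$.
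\end{proof}

\section{Counting in a RoCK block}\label{se:RoCK}

It remains to count in one block of each $e$-weight. Following \cite{HT}, we choose a RoCK block, in which the hooks on different runners occupy disjoint ranges of levels.

\begin{theorem}[{\cite[Theorem~5.1 and Corollary~5.8]{HT}}]\label{th:count}
Let $d,e>1$ and $w\ge0$, and put $q=\lfloor (e-1)/d\rfloor$. Every block of $e$-weight $w$ contains exactly $\binom{w+q}{w}$ $d$-balanced partitions, and exactly $\binom{w+q-1}{w}$ of them are $e$-regular.
\end{theorem}

For $q=0$, the last binomial coefficient is $1$ if $w=0$ and $0$ otherwise.

\begin{proof}
By Corollary~\ref{co:independent}, we may count in $\mathcal B(\rr,w)$ with $r_j=2wj$. Any $B$ in this set is $w$ slides away from its core. So runner $j$ of $B$ has only beads at levels less than $(2j-1)w$, and only gaps at levels $(2j+1)w$ and greater.

Consider a hook with both ends on runner $j$, at levels $k$ and $k+h$. Then
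\[
(2j-1)w\le k<k+h<(2j+1)w.
\]
At levels $k,\dots,k+h$, therefore, runners $0,\dots,j-1$ have only gaps and runners $j+1,\dots,e-1$ have only beads. Each of these runners has $h$ positions between the ends of the hook. The arm length is thus
\begin{equation}\label{eq:RoCK}
hj+t,
\end{equation}
where $t$ is the number of gaps on runner $j$ strictly between the ends.

Suppose that $B$ is $d$-balanced and that runner $j$ carries a hook. Some gap on this runner lies immediately above a bead, so \eqref{eq:RoCK} with $h=1$ and $t=0$ gives $d\mid j$. Also, only one gap lies above the last bead of the runner. Otherwise that bead and the second nearest gap above it would form a hook with $t=1$, whose arm length is $1$ modulo $d$.

Hence $B$ arises from its core by moving the last $w_j$ beads of each runner $j$ down one level, where $\sum_j w_j=w$ and $w_j=0$ unless $d\mid j$. Conversely, each such choice gives a different member of $\mathcal B(\rr,w)$, and by \eqref{eq:RoCK} its arm lengths on runner $j$ are $hj$ for $1\le h\le w_j$. This $\beta$-set is $d$-balanced, and by \eqref{eq:regular} it is $e$-regular exactly when $w_0=0$.

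We are therefore counting the solutions of
\[
w_0+w_d+\dots+w_{qd}=w
\]
in non-negative integers. There are $\binom{w+q}{w}$ of them, and $\binom{w+q-1}{w}$ have $w_0=0$.
\end{proof}

\begin{remark}
A partition is \emph{$d$-shift balanced} if the arm lengths of its $e$-divisible hooks are all $-1$ modulo $d$. For these partitions, \cite[Section~5]{HT} indicates a second case analysis, which can also be avoided. Let $\bar s$ be $s$ with the two signs exchanged. Then $D(-c,\bar s)=\{-1-x: x\in D(c,s)\}$. Applying Lemmas~\ref{le:rotation} and~\ref{le:reflect} to $(-c,\bar s)$, as in Theorem~\ref{th:preserve}, shows that $s\mapsto\overline{\sigma(\bar s)}$ preserves the $d$-shift balanced property. This map is the reflection defined by cancelling $\pl\mi$ instead of $\mi\pl$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CMT}
J.~Chuang, H.~Miyachi and K.~M. Tan,
\emph{Parallelotope tilings and $q$-decomposition numbers},
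Adv. Math. \textbf{321} (2017), 80--159; arXiv:1607.02803.

\bibitem{Fayers}
M.~Fayers,
\emph{Partition models for the crystal of the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module},
J. Algebraic Combin. \textbf{32} (2010), 339--370.

\bibitem{HT}
D.~J. Hemmer and P.~Turek,
\emph{Divisible arm lengths, crystal reflections, and enumeration of newly found decomposition columns},
arXiv:2606.28305 (2026).

\bibitem{HTcolumns}
D.~J. Hemmer and P.~Turek,
\emph{New columns in decomposition matrices of symmetric groups for every block},
arXiv:2606.28731 (2026).

\bibitem{JK}
G.~James and A.~Kerber,
\emph{The representation theory of the symmetric group},
Encyclopedia of Mathematics and its Applications, vol.~16, Addison-Wesley, Reading, MA, 1981.

\bibitem{LLT}
A.~Lascoux, B.~Leclerc and J.-Y. Thibon,
\emph{The plactic monoid},
Chapter~5 of M.~Lothaire, Algebraic Combinatorics on Words, Cambridge University Press, 2002.

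\bibitem{LS}
A.~Lascoux and M.-P. Sch\"utzenberger,
\emph{Le mono\"{\i}de plaxique},
Noncommutative structures in algebra and geometric combinatorics (Naples, 1978), Quad. Ricerca Sci., vol.~109, CNR, Rome, 1981, 129--156.

\bibitem{Nagao}
K.~Nagao,
\emph{Quiver varieties and Frenkel--Kac construction},
arXiv:math/0703107 (2007).

\bibitem{Turek}
P.~Turek,
\emph{Mullineux map: $d$-balanced partitions and $d$-runner matrices},
arXiv:2504.03864 (2025).

\end{thebibliography}

\end{document}
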